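\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\title[Combinatorial Non-Rigidity]{A Short Proof of Combinatorial Non-Rigidity for Polynomials with Attracting Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\QZ{\mathbb{Q}/\mathbb{Z}}
\def\Pd{\mathcal{P}_d}
\def\Cd{\mathcal{C}_d}
\def\lam{\lambda_{\mathbb{Q}}}
\def\X{\mathcal{X}}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Yueyang Wang: for a polynomial with connected Julia set and no indifferent cycle, combinatorial rigidity fails as soon as two critical points are attracted to the same attracting cycle.
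The proof minimizes a logarithmic energy of the landing points of rational rays.
It shows in addition that the rational lamination is realized by a polynomial in which every attracting cycle attracts exactly one critical point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
For $d\geq 2$, we identify the set $\Pd$ of polynomials $z^d+a_{d-2}z^{d-2}+\cdots+a_0$ with $\C^{d-1}$.
Write $K(f)$ and $J(f)$ for the filled-in Julia set and the Julia set of $f\in\Pd$, and $\Cd$ for the set of those $f$ for which they are connected.
Each $f\in\Cd$ has a \emph{B\"ottcher map} $\varphi_f:\C\setminus K(f)\to\C\setminus\overline{\D}$, the unique conformal conjugacy from $f$ to $z\mapsto z^d$ that is tangent to the identity at $\infty$.
The \emph{external ray} of angle $\theta$ is the curve
$$
   r_f^\theta(s):=\varphi_f^{-1}(se^{2\pi i\theta}),\qquad s>1 .
$$
For $\theta\in\QZ$ it has a \emph{landing point} $\gamma_f(\theta):=\lim_{s\to1}r_f^\theta(s)\in J(f)$.
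The next two notions come from McMullen \cite{McM}.

\begin{defi}[rational lamination]
The \emph{rational lamination} of $f\in\Cd$ is
$$
   \lam(f):=\{(\theta,\theta')\in(\QZ)^2:\gamma_f(\theta)=\gamma_f(\theta')\}.
$$
\end{defi}

\begin{defi}[combinatorial rigidity]
Let $f\in\Cd$ have no indifferent cycle.
We call $f$ \emph{combinatorially rigid} if $\varphi_g^{-1}\circ\varphi_f$ extends to a quasiconformal homeomorphism of $\C$ whenever $g\in\Cd$ has no indifferent cycle and $\lam(g)=\lam(f)$.
\end{defi}

The Combinatorial Rigidity Conjecture predicted that all such $f$ are rigid.
Henriksen \cite{Hen} disproved it in degree $3$, and Inou and Yimin Wang \cite{IW} gave a unicritical cubic counterexample.
Those maps are infinitely renormalizable.
Yueyang Wang showed that attracting cycles cause rigidity to fail far more often, for hyperbolic cubic polynomials in \cite{Wang3} and in general in \cite{Wang}.

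\subsection{Main Results}
Our purpose is to reprove the main theorem of \cite{Wang}.
Throughout, cycles and critical points lie in $\C$, and critical points are counted with multiplicity.

\begin{thm}[{main result, Wang \cite[Theorem 1.1]{Wang}}]\label{main}
Let $d\geq3$ and let $f\in\Cd$ have no indifferent cycle.
If some attracting cycle of $f$ attracts at least two critical points, then $f$ is not combinatorially rigid.
\end{thm}

We derive it from the following statement, which treats all attracting cycles at once.

\begin{thm}[one critical point for each cycle]\label{reduced}
Let $d\geq 2$ and let $f\in\Cd$ have no indifferent cycle.
There exists $g\in\Cd$ with no indifferent cycle such that $\lam(g)=\lam(f)$, the maps $f$ and $g$ have equally many attracting cycles, and every attracting cycle of $g$ attracts exactly one critical point.
\end{thm}

\begin{exam}
For $f(z)=z^3$ we obtain a cubic polynomial whose rational rays land at pairwise distinct points although its Julia set contains a critical point.
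Such maps are known from \cite{Kiwi,Roesch}, and they are the model for the construction in \cite{Wang}.
\end{exam}

By Theorem \ref{main}, a combinatorially rigid hyperbolic map in $\Cd$ must have $d-1$ attracting cycles.
The converse is a separate result of \cite{Wang}, which we do not treat.

\subsection{Idea of the proof and structure of the paper}
We keep the outline of \cite{Wang}: deform inside an attracting basin, pass to a limit, and count the critical points in the Julia set.
In \cite{Wang} the limit is taken along a specific stretching ray.
Most of the work there goes into showing that it acquires neither an indifferent cycle nor a new pair of rational rays landing together.
This uses the Roesch--Yin theory of limbs \cite{RY}, puzzles, and the straightening of generalized polynomial-like maps.

Here an extremal problem selects the limit, and none of these tools is needed.
Among the maps with the lamination of $f$ whose non-repelling multipliers lie in a fixed compact disk in $\D$, we minimize
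$$
   E(h)=\sum_j\varepsilon_j\log\frac{M}{|\gamma_h(\alpha_j)-\gamma_h(\beta_j)|}-\|h\|^2,
$$
where $(\alpha_j,\beta_j)$ runs over the pairs of rational angles outside $\lam(f)$.
A bound on $E$ keeps distinct landing points apart.
This alone prevents both kinds of degeneration, whatever the critical points in the Julia set do, so a minimizer exists.
Since $E$ is strictly superharmonic along holomorphic disks, no such disk of competitors passes through the minimizer.
But two critical points in one basin always produce such a disk.
The price is that, unlike \cite{Wang}, we do not learn where in $J(g)$ the displaced critical points lie.

The individual devices are classical.
Quasiconformal deformations were applied to an extremal problem for polynomials by Eremenko and Hayman \cite{EH}.
The weighted series is the one commonly used to show that a countable union of polar sets is polar.
The surgery follows the principle of Shishikura \cite{Shi}.
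The operator $v\mapsto g'v-v\circ g$ is the usual description of infinitesimal conjugacies, as in Lyubich \cite{Lyu}, and its index plays the role of the count of deformation parameters in McMullen--Sullivan \cite{MS}.

Section \ref{sec2} collects standard facts.
Section \ref{sec3} constructs the holomorphic disk.
Section \ref{sec4} solves the extremal problem and proves both theorems.

\section{Preliminary}\label{sec2}

\subsection{Notations and standard facts}
For $h\in\Pd$, let $\|h\|$ be the Euclidean norm of its coefficient vector in $\C^{d-1}$.
We write $V\Subset W$ if $\overline V$ is a compact subset of $W$.

\begin{fact}[compactness \cite{BH,DH}]\label{compact}
The set $\Cd$ is compact, and there is $M>0$ with $\operatorname{diam}K(h)\leq M$ for all $h\in\Cd$.
For each $\theta$, the map $(h,s)\mapsto r_h^\theta(s)$ is continuous on $\Cd\times(1,\infty)$.
\end{fact}

\begin{fact}[{Fatou set \cite[\S\S 8, 9, 16]{Mil}}]\label{fatou}
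Every attracting cycle of $h\in\Pd$ attracts a critical point.
If $h$ has no indifferent cycle, then $K(h)\setminus J(h)$ is the union of the basins of its attracting cycles.
\end{fact}

\begin{fact}[Measurable Riemann Mapping Theorem \cite{AB}]\label{mrmt}
Let $B\subset\C^2$ be a ball.
Let $\mu_t$, $t\in B$, be measurable functions on $\C$ that vanish outside a fixed compact set, satisfy $|\mu_t|\leq 1/2$, and are holomorphic in $t$ at each point of $\C$.
There is a unique quasiconformal homeomorphism $\phi_t$ of $\C$ with Beltrami coefficient $\mu_t$ and $\phi_t(z)=z+O(1/z)$ at $\infty$.
For each $z$, the map $t\mapsto\phi_t(z)$ is holomorphic.
\end{fact}

\subsection{External rays}
For $h\in\Cd$ we have $h(r_h^\theta(s))=r_h^{d\theta}(s^d)$, and hence $h(\gamma_h(\theta))=\gamma_h(d\theta)$ for $\theta\in\QZ$.

\begin{fact}[{landing \cite[Theorems 18.10 and 18.11]{Mil}}]\label{landing}
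Let $h\in\Cd$.
If $\theta$ is periodic under multiplication by $d$, then $\gamma_h(\theta)$ is a repelling or parabolic periodic point.
Every repelling periodic point of $h$ equals $\gamma_h(\theta)$ for some $\theta\in\QZ$.
\end{fact}

The next lemma is a known form of the stability of rays, which goes back to Douady and Hubbard \cite{DH}; see also \cite[\S3.1]{GZ}.
We include a proof because the orbit of the landing point must be allowed to contain critical points.

\begin{lem}[continuity of landing points]\label{continuity}
Suppose that $g_n\to g$ in $\Cd$ and that $g$ has no parabolic cycle.
Then $\gamma_{g_n}(\theta)\to\gamma_g(\theta)$ for every $\theta\in\QZ$.
\end{lem}

\begin{proof}
Put $z=\gamma_g(\theta)$.
We prove a stronger assertion: for every sufficiently small open disk $U$ centered at $z$, there is $s_0>1$ such that $r_{g_n}^\theta((1,s_0])\subset U$ for all large $n$.

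First let $\theta$ have period $p$, and put $N=d^p$.
Then $z$ is a repelling fixed point of $g^p$, so $g^p(\partial U)\cap\overline U=\emptyset$ for small $U$.
Choose $s_0$ with $r_g^\theta((1,s_0^N])\subset U$.
For large $n$,
$$
   g_n^p(\partial U)\cap\overline U=\emptyset
   \qquad\text{and}\qquad
   r_{g_n}^\theta([s_0,s_0^N])\subset U .
$$
If the assertion fails for such an $n$, take the largest $s\in(1,s_0)$ with $r_{g_n}^\theta(s)\notin U$.
This point lies on $\partial U$, yet $g_n^p$ maps it to $r_{g_n}^\theta(s^N)\in U$, a contradiction.

Every rational angle is eventually periodic, so it remains to pass from $d\theta$ to $\theta$.
For small $U$ we have $g(z)\notin g(\partial U)$.
Hence some small disk $U'$ centered at $g(z)$ is disjoint from $g_n(\partial U)$ for all large $n$.
Take $s_0$ so close to $1$ that $r_g^\theta(s_0)\in U$ and $r_{g_n}^{d\theta}((1,s_0^d])\subset U'$ for large $n$.
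Then, for large $n$, the connected set $r_{g_n}^\theta((1,s_0])$ meets $U$ and avoids $\partial U$, so it lies in $U$.
\end{proof}

\section{Perturbation in the Attracting Basin}\label{sec3}

This section proves the following local statement.

\begin{prop}[holomorphic disk]\label{disk}
Let $g\in\Cd$ have no indifferent cycle, and let $O$ be an attracting cycle of $g$ that attracts $m\geq2$ critical points.
There is a non-constant holomorphic map $\D\to\Pd$, $\zeta\mapsto h_\zeta$, with $h_0=g$, such that:
\begin{enumerate}
   \item $h_\zeta\in\Cd$ and $\lam(h_\zeta)=\lam(g)$ for all $\zeta$;
   \item $\zeta\mapsto\gamma_{h_\zeta}(\theta)$ is holomorphic for every $\theta\in\QZ$;
   \item every non-repelling cycle of $h_\zeta$ has the same multiplier as some attracting cycle of $g$.
\end{enumerate}
\end{prop}

We find two independent deformations and spend one of them on fixing the multiplier of $O$.

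\subsection{Two independent directions}
Let $A$ be the full basin of $O$.
Take an open neighborhood $D\Subset A$ of $O$ with $g(D)\Subset D$.
The sets $g^{-n}(D)$ increase and exhaust $A$, so one of them, call it $W$, contains all the critical points in $A$.
It satisfies
$$
   O\subset g(W)\Subset W\Subset A .
$$
Let $H$ be the Banach space of bounded holomorphic functions on the open set $W$, and define
$$
   L:H\to H,\qquad Lv:=g'v-v\circ g .
$$

\begin{lem}[index]\label{index}
The image $L(H)$ has codimension at least $m$ in $H$.
\end{lem}

\begin{proof}
The function $g'$ has $m$ zeros in $W$ and none on $\partial W$.
So $v\mapsto g'v$ is injective, and its image consists of the functions in $H$ that vanish at these zeros to at least the same orders.
This operator is therefore Fredholm of index $-m$.
The operator $v\mapsto v\circ g$ is compact by Montel's theorem, since $g(W)\Subset W$.
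A compact perturbation of a Fredholm operator is Fredholm of the same index \cite[Chapter IV, \S5]{Kato}.
Hence $\dim H/L(H)=m+\dim\ker L$.
\end{proof}

As $m\geq2$, we can fix $q_1,q_2\in H$ that are linearly independent modulo $L(H)$.
For $t=(t_1,t_2)\in\C^2$, put $q_t:=t_1q_1+t_2q_2$.

\subsection{The surgery}
Choose an open set $V\Subset W$ containing $g(\overline W)$ and the critical points in $W$.
Choose a smooth function $\chi$ with compact support in $W$ and $\chi=1$ on $V$.
Define a smooth map of $\C$ by
$$
   G_t:=g+\chi q_t\ \text{ on } W,\qquad G_t:=g\ \text{ elsewhere}.
$$
It is holomorphic on $V$ and outside the support of $\chi$.
For $t$ in a small ball $B\subset\C^2$ centered at $0$, it has the following properties.
\begin{itemize}
   \item[(P1)] $G_t(W)\subset V$.
   \item[(P2)] $|\bar\partial G_t|<\frac12|\partial G_t|$ on $W\setminus V$. In particular, $G_t$ is quasiregular.
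   \item[(P3)] All $G_t$-orbits in $W$ converge to a single attracting cycle $O_t\subset V$, whose multiplier $\rho(t)$ is holomorphic in $t$.
\end{itemize}
Indeed, (P1) holds because $g(\overline W)$ is a compact subset of $V$, and (P2) holds because $|g'|$ is bounded away from $0$ on $W\setminus V$.
For (P3), let $p$ be the period of $O$, and let $\Delta\Subset V$ be a disk centered at a point of $O$ with $|(g^p)'|<1$ on $\overline\Delta$.
For small $t$, the map $G_t^p$ is a holomorphic contraction of $\overline\Delta$ into $\Delta$.
Its fixed point depends holomorphically on $t$ and has period $p$ under $G_t$.
By compactness, every $g$-orbit in $\overline W$ enters $\Delta$ within a bounded number of steps, and this persists for $G_t$ when $t$ is small.

We now define a Beltrami coefficient $\mu_t$.
Set $\mu_t:=0$ on $V$ and on $\C\setminus A$, and $\mu_t:=\bar\partial G_t/\partial G_t$ on $W\setminus V$.
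For $z\in A\setminus W$, let $n$ be the least integer with $g^n(z)\in W$.
Then $(g^n)'(z)\neq0$, and we set
$$
   \mu_t(z):=\mu_t(g^n(z))\,\overline{(g^n)'(z)}\big/(g^n)'(z).
$$
We have $G_t^*\mu_t=\mu_t$ almost everywhere: on $W$ by (P1), and outside $W$ by construction.
Moreover, $|\mu_t|\leq1/2$, $\mu_0=0$, and $\mu_t(z)$ is holomorphic in $t$.
With $\phi_t$ as in Fact \ref{mrmt}, put
$$
   g_t:=\phi_t\circ G_t\circ\phi_t^{-1}.
$$
This quasiregular map preserves the standard complex structure, so it is entire.
At $\infty$ it equals $z^d+O(z^{d-2})$.
Thus $g_t\in\Pd$, and $\phi_0=\mathrm{id}$ gives $g_0=g$.
Finally, $g_t(\phi_t(z))=\phi_t(g(z))$ for $z\notin W$.
Lagrange interpolation at $d+1$ such points shows that $t\mapsto g_t$ is holomorphic.

\begin{lem}[non-triviality]\label{immersion}
The differential of $t\mapsto g_t$ at $0$ is injective.
\end{lem}

\begin{proof}
Let $u\in\C^2$ lie in its kernel.
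Since $\mu_t=0$ on $V$, the map $(t,z)\mapsto\phi_t(z)$ is holomorphic in each variable on $B\times V$, hence jointly holomorphic.
So $v:=\partial_\zeta\phi_{\zeta u}|_{\zeta=0}$ is holomorphic on $V$.
For $z\in V$ and small $\zeta$ we have
$$
   \phi_{\zeta u}\bigl(g(z)+\zeta q_u(z)\bigr)=g_{\zeta u}\bigl(\phi_{\zeta u}(z)\bigr).
$$
Differentiating at $\zeta=0$ gives $v\circ g+q_u=g'v$ on $V$.

As $g(W)\Subset V$, the function $v\circ g+q_u$ is defined on all of $W$ and belongs to $H$.
The quotient $\tilde v:=(v\circ g+q_u)/g'$ agrees with $v$ on $V$, which contains every zero of $g'$ in $\overline W$.
Hence $\tilde v\in H$ and $L\tilde v=q_u$.
By the choice of $q_1$ and $q_2$, we get $u=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disk}]
By Lemma \ref{immersion}, we may shrink $B$ so that $t\mapsto g_t$ is injective.
The set $\{t\in B:\rho(t)=\rho(0)\}$ is either all of $B$ or an analytic curve through $0$.
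Each branch of a plane analytic curve has a local holomorphic parametrization, by Puiseux's theorem \cite[Chapter 7]{Fis}.
So there is a non-constant holomorphic map $\tau:\D\to B$ with $\tau(0)=0$ and $\rho\circ\tau\equiv\rho(0)$.
The family $h_\zeta:=g_{\tau(\zeta)}$ is then holomorphic and non-constant.
Write $t=\tau(\zeta)$.

The map $G_t$ sends $K(g)$ into itself and equals $g$ outside $K(g)$.
Hence $K(g_t)=\phi_t(K(g))$, which is connected.
Outside $K(g)$, the map $\phi_t$ is a conformal conjugacy from $g$ to $g_t$, tangent to the identity at $\infty$.
Therefore $\varphi_{g_t}\circ\phi_t=\varphi_g$, and so
$$
   \gamma_{g_t}(\theta)=\phi_t(\gamma_g(\theta)),\qquad\theta\in\QZ .
$$
This proves (1) and (2).

The cycle $\phi_t(O_t)$ of $g_t$ has multiplier $\rho(t)=\rho(0)$, because $\phi_t$ is conformal on $V$.
By (P3), any other cycle of $g_t$ has the form $\phi_t(O')$, where $O'\neq O$ is a cycle of $g$ near which $G_t=g$.
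If $O'$ is attracting, its basin is disjoint from $A$, so $\phi_t$ is conformal near $O'$ and preserves the multiplier.
Otherwise $O'$ is repelling.
Then so is $\phi_t(O')$, since being repelling is invariant under local topological conjugacy \cite[\S8]{Mil}.
This proves (3).
\end{proof}

\section{Dynamics and Lamination of the Extremal Map}\label{sec4}

Fix $f\in\Cd$ with no indifferent cycle.
It has finitely many attracting cycles, so the moduli of their multipliers are bounded by some $\kappa\in(0,1)$.

\begin{defi}[competing maps]
Let $\X$ be the set of $h\in\Cd$ such that $\lam(h)=\lam(f)$ and every non-repelling cycle of $h$ has a multiplier of modulus at most $\kappa$.
\end{defi}

Thus $f\in\X$, and no map in $\X$ has an indifferent cycle.

\subsection{Limits of competing maps}
Pick one angle from each equivalence class of $\lam(f)$.
For $p\geq1$, let $\Theta_p$ be the set of chosen angles $\theta$ with $(\theta,d^p\theta)\in\lam(f)$.

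\begin{lem}[periodic points]\label{count}
For $h\in\X$, the map $\gamma_h$ is a bijection from $\Theta_p$ onto the set of repelling fixed points of $h^p$.
Consequently $\Theta_p$ is finite, and all maps in $\X$ have equally many attracting cycles.
\end{lem}

\begin{proof}
Since $\lam(h)=\lam(f)$, the map $\gamma_h$ is a bijection from $\Theta_p$ onto the set of landing points of rational rays that are fixed by $h^p$.
These points lie in $J(h)$, so they are repelling.
By Fact \ref{landing}, they include every repelling fixed point of $h^p$.
All fixed points of $h^p$ are simple, so exactly $d^p-\#\Theta_p$ of them are attracting.
By induction on $p$, the number of attracting cycles of period $p$ does not depend on $h$.
\end{proof}

\begin{prop}[limits without collisions]\label{limit}
Let $g_n\in\X$ converge to $g\in\Cd$, and assume that
\begin{equation}\label{separated}
   \inf_n|\gamma_{g_n}(\alpha)-\gamma_{g_n}(\beta)|>0
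   \qquad\text{for all }(\alpha,\beta)\in(\QZ)^2\setminus\lam(f).
\end{equation}
Then $g\in\X$, and $\gamma_{g_n}(\theta)\to\gamma_g(\theta)$ for every $\theta\in\QZ$.
\end{prop}

\begin{proof}
Consider any $p\geq1$ and any fixed point $z$ of $g^p$ with $|(g^p)'(z)|>\kappa$.
Let $k$ be its multiplicity as a root of $g^p(w)-w$.
By Hurwitz's theorem, $k$ fixed points of $g_n^p$, counted with multiplicity, converge to $z$.
For large $n$ we have $|(g_n^p)'|>\kappa$ at these points, so they are repelling because $g_n\in\X$.
In particular they are $k$ distinct points, and they lie in $\gamma_{g_n}(\Theta_p)$ by Lemma \ref{count}.
As $\Theta_p$ is finite, \eqref{separated} forces $k=1$.
Moreover, there is a single $\theta_z\in\Theta_p$ such that
\begin{equation}\label{subseq}
   \gamma_{g_n}(\theta_z)\to z\quad\text{along a subsequence}.
\end{equation}

A parabolic periodic point of $g$ would be such a point $z$ with $k\geq2$, for a suitable $p$.
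So $g$ has no parabolic cycle, and Lemma \ref{continuity} gives $\gamma_{g_n}(\theta)\to\gamma_g(\theta)$ for all $\theta\in\QZ$.
It follows that $\lam(f)\subset\lam(g)$, and \eqref{separated} gives the reverse inclusion.

Finally, \eqref{subseq} now shows that $z=\gamma_g(\theta_z)$.
The angle $\theta_z$ is eventually periodic, so the cycle of $z$ contains the landing point of a periodic ray.
This cycle is not parabolic, hence it is repelling by Fact \ref{landing}.
Thus every cycle of $g$ whose multiplier has modulus greater than $\kappa$ is repelling, and $g\in\X$.
\end{proof}

\subsection{The extremal problem}
List the pairs in $(\QZ)^2\setminus\lam(f)$ as $(\alpha_j,\beta_j)$, $j\geq1$.
With $M$ as in Fact \ref{compact}, define for $h\in\X$
$$
   \ell_j(h):=\log\frac{M}{|\gamma_h(\alpha_j)-\gamma_h(\beta_j)|}\in[0,\infty),
   \qquad
   \varepsilon_j:=\frac{2^{-j}}{1+\ell_j(f)},
$$
and
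$$
   E(h):=\sum_{j\geq1}\varepsilon_j\ell_j(h)-\|h\|^2\in(-\infty,+\infty].
$$

\begin{lem}[existence of a minimizer]\label{minimizer}
The function $E$ attains a finite minimum on $\X$.
\end{lem}

\begin{proof}
Let $C:=\max_{h\in\Cd}\|h\|^2$.
Then $E\geq-C$ on $\X$, and $E(f)\leq1$.
Take a minimizing sequence $g_n\in\X$ with $E(g_n)\leq1$ that converges to some $g\in\Cd$.
The terms of the series are non-negative, so $\ell_j(g_n)\leq(1+C)/\varepsilon_j$ for all $j$ and $n$.
This is condition \eqref{separated}.
By Proposition \ref{limit}, $g\in\X$ and $\ell_j(g_n)\to\ell_j(g)$ for each $j$.
Fatou's lemma for series gives $E(g)\leq\liminf_n E(g_n)=\inf_{\X}E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduced}]
Let $g\in\X$ minimize $E$.
In view of Lemma \ref{count} and Fact \ref{fatou}, we only have to show that no attracting cycle of $g$ attracts two or more critical points.

Suppose that one does, and let $h_\zeta$ be the family given by Proposition \ref{disk}.
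By (1) and (3) it lies in $\X$.
By (1) and (2), each function $\zeta\mapsto\gamma_{h_\zeta}(\alpha_j)-\gamma_{h_\zeta}(\beta_j)$ is holomorphic and has no zero, so $\zeta\mapsto\ell_j(h_\zeta)$ is harmonic.
Expand the coefficient vector as $h_\zeta=g+\sum_{k\geq1}b_k\zeta^k$, where the $b_k\in\C^{d-1}$ are not all zero.
We average $E(h_\zeta)$ over the circle $|\zeta|=1/2$.
Monotone convergence and the mean value property apply to the series, and Parseval's identity applies to $\|h_\zeta\|^2$.
They give
$$
   \int_0^1E\bigl(h_{e^{2\pi ix}/2}\bigr)\,\mathrm{d}x
   =E(g)-\sum_{k\geq1}4^{-k}\|b_k\|^2<E(g).
$$
This contradicts the minimality of $E(g)$.
\end{proof}

\subsection{Non-rigidity}
For $h\in\Cd$, the number of critical points in $J(h)$ is
$$
   \nu(h)=\sum_{w\in J(h)}\bigl(d-\#h^{-1}(w)\bigr),
$$
where $\#$ counts distinct points.
Since $h^{-1}(J(h))=J(h)$, this number depends only on the conjugacy class of $h|_{J(h)}$.

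\begin{proof}[Proof of Theorem \ref{main}]
Let $k$ be the number of attracting cycles of $f$, and let $g$ be given by Theorem \ref{reduced}.
All $d-1$ critical points of a map in $\Cd$ lie in its filled-in Julia set.
By Fact \ref{fatou} and the hypothesis on $f$,
$$
   \nu(f)\leq d-1-(k+1)<d-1-k=\nu(g).
$$
So $f|_{J(f)}$ and $g|_{J(g)}$ are not conjugate.
A homeomorphism of $\C$ extending $\varphi_g^{-1}\circ\varphi_f$ would map $J(f)$ onto $J(g)$ and, by continuity, conjugate these two restrictions.
Hence there is no such homeomorphism, quasiconformal or not.
Since $g$ has no indifferent cycle and $\lam(g)=\lam(f)$, the map $f$ is not combinatorially rigid.
\end{proof}

\end{document}
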